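\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{problem*}{Decision Problem}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QM}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\st}[1]{\mathsf{#1}}

\begin{document}

\title[Verifying Equilibria in a Fixed One-Agent Game]{Verifying Equilibria in Finite-Horizon Probabilistic Systems: EXPTIME-Hardness in a Fixed One-Agent Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

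\begin{abstract}
The verification problem for a finite-horizon probabilistic game system asks whether a given strategy profile is an equilibrium. Rajasekaran and Vardi showed that it lies in PSPACE for subgame-perfect equilibria and is EXPTIME-complete for Nash equilibria. Their lower bound uses an unbounded number of agents, each with its own memory. In this paper, we show that Nash-equilibrium verification is EXPTIME-complete for a single fixed game with one agent and a fixed memoryless strategy, so that the horizon is the only input. The same construction shows that the threshold problem for finite-horizon Markov Decision Processes is EXPTIME-complete, which was left open by Balaji, Kiefer, Novotn\'y, P\'erez, and Shirmohammadi. Subgame-perfect equilibria behave differently. Their verification is PSPACE-complete in general, but for a bounded number of agents it is equivalent to the bounded positivity problem for linear recurrences, and therefore lies in the counting hierarchy. We also show that the contrast between PSPACE and EXPTIME persists for infinite horizons.
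\end{abstract}

\maketitle

\section{Introduction}

Equilibria are the usual way to say that the behavior of a \emph{multi-agent system} is stable. In a probabilistic system with a finite horizon, backwards induction shows that both \emph{Nash equilibria} and \emph{subgame-perfect equilibria} always exist. The interesting decision problem is therefore \emph{verification}: given a system and a program for each agent, do these programs form an equilibrium?

For deterministic systems with automata goals, Rajasekaran and Vardi showed that verifying a Nash equilibrium is PSPACE-complete~\cite{RV22}. In~\cite{RV26}, they turned to probabilistic systems with reachability goals, strategies given by transducers, and a horizon written in binary. There, verification is in PSPACE for subgame-perfect equilibria and EXPTIME-complete for Nash equilibria, so the stronger concept appears to be the easier one to check. That work gives no lower bound for subgame-perfect equilibria, and it asks whether the same relationship holds for infinite horizons. It also leaves open how far the hardness depends on the number of agents. Its reduction assigns one agent to each cell of an alternating Turing machine, and so relies on the product of the agents' memories being exponentially large.

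At the opposite extreme lies the case of one agent. The game is then an explicitly given Markov Decision Process (MDP), and a strategy is a Nash equilibrium exactly when it is optimal from the initial state. The study of finite-horizon MDPs with a binary horizon goes back to Papadimitriou and Tsitsiklis~\cite{PT87}. The strongest lower bound we know of is due to Balaji, Kiefer, Novotn\'y, P\'erez, and Shirmohammadi~\cite{BKN19}, who proved that it is EXPTIME-complete to decide whether a given \emph{first action} is optimal. This does not settle verification. Their reduction compares two optimal values with each other, and both values contain an offset that depends on the whole simulated computation. Verification compares an optimal value with a quantity prescribed in advance, namely the payoff of the input strategy. For the related problem of comparing the optimal reward with a given threshold, the complexity is explicitly left open in~\cite[Section~5]{BKN19}.

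We begin with subgame-perfect equilibria. A short adaptation of the reduction in~\cite{RV26} shows that their verification is PSPACE-complete, even when each agent has one bit of memory (Theorem~\ref{spehard}). If only boundedly many agents have memory, the problem is polynomial-time equivalent to the \emph{bounded positivity problem} for linear recurrence sequences (Theorem~\ref{spebounded}). It is then coNP-hard and lies in the counting hierarchy CH, a subclass of PSPACE.

One might expect a similar drop for Nash equilibria. Our main result, Theorem~\ref{main}, shows that there is none.
\begin{quote}
\emph{There are a fixed one-agent game and a fixed memoryless deterministic strategy such that deciding, given only the horizon $F$ in binary, whether the strategy is a Nash equilibrium is EXPTIME-complete.}
\end{quote}
The numbers of agents, states and actions, the transition probabilities, and the memory are all constant here. The proof shows that value iteration on a fixed MDP can run an arbitrary queue machine while keeping the offset under control. It also settles the threshold problem of~\cite{BKN19} (Corollary~\ref{threshold}), and it shows that being a Nash equilibrium for \emph{every} horizon is undecidable (Corollary~\ref{allhorizons}). Finally, Theorem~\ref{infinite} answers the question about infinite horizons. Table~\ref{summary} collects the results.

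\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Horizon & Agents & Subgame-perfect & Nash\\
\midrule
binary & unbounded & PSPACE-complete & EXPTIME-complete~\cite{RV26}\\
 & & (membership:~\cite{RV26}) & \\[2pt]
binary & at most $k$ & equivalent to bounded & EXPTIME-complete, even\\
 & & positivity; in CH & for a fixed one-agent game\\[2pt]
infinite & unbounded & PSPACE-complete & EXPTIME-complete\\
\bottomrule
\end{tabular}
\medskip
\caption{The complexity of verification. Here $k\ge1$ is any constant.}
\label{summary}
\end{table}

\section{Preliminaries}\label{prelim}

We use the model of~\cite{RV26}. We write $\mathbb{D}(Y)$ for the set of distributions over a finite set $Y$. All reductions are polynomial-time many-one reductions.

\begin{defi}
A \emph{$b$-bounded concurrent game system}, or \emph{game}, is a tuple $\GG=\langle V,v_0,\Omega,A,P,\delta,\mathbb{L},G,F\rangle$ with the following components.
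\begin{enumerate}
\item $V$ is a finite set of states, and $v_0\in V$ is the initial state.
\item $\Omega$ is a finite set of agents. Agent $i$ has a finite action set $A_i$ and a goal $G_i\subseteq V$.
\item $P(v)\subseteq\Omega$ is the set of agents that are \emph{active} at $v$. It has at most $b$ elements, for a constant $b\geq1$. If it is empty, then $v$ is \emph{uncontrolled}.
\item $\delta(v,\theta,v')$ is the probability of moving from $v$ to $v'$ when the active agents choose the action tuple $\theta$. Probabilities are dyadic numbers with $\mathbb{L}$ bits, where $\mathbb{L}$ is given in unary.
\item $F\ge1$ is the horizon, given in binary.
\end{enumerate}
\end{defi}

A play starts at $v_0$ and has $F$ states, hence $F-1$ moves. The payoff of Agent $i$ is the probability that the play visits $G_i$. A game is \emph{turn-based} if $b=1$; all our lower bounds use turn-based games. A \emph{strategy} for Agent $i$ is a function $V^+\to\mathbb{D}(A_i)$. Deviations may be arbitrary strategies, whereas the input profile $\pi$ is represented by transducers.

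\begin{defi}
A \emph{probabilistic transducer} $\pi_i=\langle S_i,s^i_0,V,\gamma^i,O_i\rangle$ has a finite set $S_i$ of memory states and an initial state $s_0^i$. When its memory is $s$ and the game is at $v$, it plays the distribution $O_i(s,v)$ if $i\in P(v)$, and in any case it updates its memory to $\gamma^i(s,v)\in S_i$. Its output probabilities have $\mathbb{L}$ bits. It is \emph{memoryless} if $|S_i|=1$, and \emph{deterministic} if each output is a single action.
\end{defi}

\begin{defi}
A profile $\pi$ is a \emph{Nash equilibrium} if no agent can increase its payoff by changing only its own strategy. A \emph{history} is a sequence $h$ of at most $F$ states that starts at $v_0$ and in which each move has positive probability under some action tuple. The profile is a \emph{subgame-perfect equilibrium} if, after every history $h$, it is a Nash equilibrium for the remaining $F-|h|$ moves. An agent whose goal occurs in $h$ has payoff $1$ in this subgame.
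\end{defi}

The two \textbf{verification problems} take $\GG$ and $\pi$ as input and ask whether $\pi$ is an equilibrium of the respective kind. We use the following upper bounds.

\begin{thm}[\cite{RV26}]\label{known}
Subgame-perfect-equilibrium verification is in PSPACE, and Nash-equilibrium verification is in EXPTIME.
\end{thm}

Two of our reductions are easier to describe with payoffs that are collected at the last step.

\begin{defi}
An \emph{MDP with terminal payoffs} is a tuple $\MM=\langle Z,A,p,U_0\rangle$, where $Z$ and $A$ are finite sets of states and actions, $p(z,a,\cdot)\in\mathbb{D}(Z)$, and $U_0:Z\to\mathbb{Q}$. Its \emph{values} are defined by
\[
U_{t+1}(z)=\max_{a\in A}\sum_{z'\in Z}p(z,a,z')\,U_t(z').
\]
\end{defi}

By backwards induction~\cite{Put94}, $U_t(z)$ is the largest expectation of $U_0$ that any strategy can achieve after exactly $t$ moves from $z$. Such objectives were reduced to reachability in~\cite{BKN19}. We need a version with an exact formula.

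Suppose that $p$ and $U_0$ are dyadic and that $|U_0|\le C$, where $C$ is a power of two. Let $\MM^\diamond$ be the one-agent system with states $Z\cup\{\st{wait},\st{goal}\}$ and goal $\{\st{goal}\}$ that behaves as follows. The state $\st{wait}$ leads to $\st{goal}$, which is absorbing. From $z\in Z$, action $a$ leads
\begin{enumerate}
\item to each $z'\in Z$ with probability $\frac12p(z,a,z')$,
\item to $\st{goal}$ with probability $\frac14+\frac{U_0(z)}{4C}$, and
\item to $\st{wait}$ with probability $\frac14-\frac{U_0(z)}{4C}$.
\end{enumerate}

\begin{lem}\label{gadget}
In $\MM^\diamond$, the optimal probability of visiting $\st{goal}$ within $t+1$ moves from $z\in Z$ is
\[
1-\frac{3C-U_t(z)}{2^{t+2}\,C}.
\]
\end{lem}
\begin{proof}
For $t=0$, only a direct move to $\st{goal}$ succeeds, and its probability agrees with the formula. For $t\ge1$, a move to $\st{wait}$ succeeds as well. By induction, the optimal probability is then
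\[
\frac12+\frac12\max_a\sum_{z'}p(z,a,z')\Bigl(1-\frac{3C-U_{t-1}(z')}{2^{t+1}C}\Bigr)=1-\frac{3C-U_t(z)}{2^{t+2}C}.\qedhere
\]
\end{proof}

\section{Subgame-Perfect Equilibrium}\label{spe}

\subsection{Outline}
We first match the PSPACE upper bound of Theorem~\ref{known}, using many agents with one bit of memory each. We then restate subgame perfection as a family of inequalities, one for each one-step deviation. When few agents have memory, these inequalities concern polynomially many linear recurrence sequences, and this leads to a better upper bound.

\subsection{Lower Bound}\label{spelower}
We reduce from the following standard PSPACE-complete problem.

\begin{problem*}
Given a deterministic Turing machine with tape alphabet $\{0,1\}$ and a number $n$ in unary, does the machine accept the all-zero tape without leaving the cells $1,\dots,n$?
\end{problem*}

As in~\cite{RV26}, Agents $1,\dots,n$ store the tape, and Agent $n+1$ decides whether the simulation starts. The additional observation is that a deterministic machine needs no further decision from Agent $n+1$, so that the other subgames impose no constraints.

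Let $Q$ be the state set of the machine and $q_0$ its initial state. The game has absorbing states $\st{goal}$ and $\st{sink}$, together with the following states.
\begin{enumerate}
\item At the initial state $\st{start}$, Agent $n+1$ is active. Action $\alpha$ leads to $\st{sink}$, and action $\beta$ leads to $\langle q_0,1\rangle$.
\item At $\langle q,j\rangle$, for $q\in Q$ and $1\le j\le n$, Agent $j$ is active. Action $c\in\{0,1\}$ leads to $\langle q,j,c\rangle$.
\item The state $\langle q,j,c\rangle$ is uncontrolled. It leads to $\st{goal}$ if $q$ is accepting. Otherwise, it leads to $\st{sink}$ if $q$ is rejecting or the head is about to leave the $n$ cells. In all other cases it leads to $\langle q',j'\rangle$, the state and head position that result from reading $c$ in state $q$ at cell $j$.
\end{enumerate}
Agent $n+1$ has the goal $\{\st{goal}\}$ and plays $\alpha$. Each Agent $j\le n$ has the whole state set as its goal. Its memory is one bit, initially $0$, which it announces at $\langle q,j\rangle$. On reading $\langle q,j,c\rangle$, it replaces the bit by the symbol that the machine writes. The horizon is $F=2|Q|n2^n+2$.

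\begin{thm}\label{spehard}
Subgame-perfect-equilibrium verification is PSPACE-complete. Hardness holds for turn-based games with deterministic transitions and deterministic transducers with at most two states.
\end{thm}
\begin{proof}
Membership is Theorem~\ref{known}. In the game above, Agents $1,\dots,n$ always have payoff $1$. Agent $n+1$ is active only at $\st{start}$, which is never revisited. Hence the profile is subgame-perfect iff $\beta$ does not give Agent $n+1$ a positive payoff at $\st{start}$. After $\beta$, the memories of the other agents follow the tape, and each configuration takes two moves. An accepting run repeats no configuration, so it fits within the horizon. Thus the profile is subgame-perfect iff the machine does not accept, and PSPACE is closed under complement.
\end{proof}

\subsection{One-Step Deviations}
Let $S=\prod_iS_i$, let $\gamma$ be the componentwise memory update, and let $X=V\times S$. Let $x_0\in X$ consist of $v_0$ and the initial memories. The profile induces a Markov chain on $X$ with transition matrix $M$. Let $M^{i,a}$ be the matrix obtained when Agent $i$ plays $a\in A_i$ wherever it is active and the other agents follow $\pi$.

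Put $T_i=G_i\times S$. Let $h^i_t(x)$ be the probability that the chain $M$ visits $T_i$ within $t$ moves from $x$. Let $\val^i_t(x)$ be the largest such probability that Agent $i$ can obtain by deviating. The \emph{loss} from playing $a$ once at $x$, with $t$ further moves to come, is
\[
\ell^i_t(x,a)=\sum_{y\in X}\bigl(M(x,y)-M^{i,a}(x,y)\bigr)\,h^i_t(y)\in[-1,1].
\]
Consider the directed graph on $X\setminus T_i$ that has an edge from $\langle v,s\rangle$ to $\langle v',\gamma(s,v)\rangle$ whenever $\delta(v,\theta,v')>0$ for some $\theta$. Let $R^i_n$ be the set of endpoints of its walks of length $n$ from $x_0$; this set is empty if $x_0\in T_i$. These walks correspond to the histories with $n$ moves that avoid $G_i$. The next lemma is the one-step deviation principle that also underlies the upper bound of~\cite{RV26}.

\begin{lem}\label{onestep}
The profile $\pi$ is subgame-perfect iff $\ell^i_t(x,a)\ge0$ for all agents $i$, all $a\in A_i$, all $n,t\ge0$ with $n+t=F-2$, and all $x\in R^i_n$.
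\end{lem}
\begin{proof}
If one of these losses is negative, take a history with $n$ moves that avoids $G_i$ and ends at $x$. Playing $a$ and then returning to $\pi_i$ is a profitable deviation in this subgame.

Conversely, suppose that all the losses are nonnegative. We show by induction on $t$ that $\val^i_t=h^i_t$ on $R^i_{F-1-t}$, which is subgame perfection. Both sides vanish for $t=0$. Let $x\in R^i_{F-2-t}$. Every $y$ with $M^{i,a}(x,y)>0$ lies in $T_i$ or in $R^i_{F-1-t}$, and in both cases $\val^i_t(y)=h^i_t(y)$. Hence
\[
\val^i_{t+1}(x)=\max_a\sum_yM^{i,a}(x,y)h^i_t(y)\le\sum_yM(x,y)h^i_t(y)=h^i_{t+1}(x).
\]
The reverse inequality holds because Agent $i$ may follow $\pi_i$.
\end{proof}

\subsection{Boundedly Many Agents}\label{bounded}
A \emph{linear sequence} is a sequence $u_t=\xi^{\mathsf T}H^t\eta$, represented by a rational square matrix $H$ and rational vectors $\xi,\eta$. These are exactly the rational linear recurrence sequences. The \emph{positivity problem} asks whether all terms are nonnegative; its decidability is a well-known open problem~\cite{OW14}. We need the bounded version.

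\begin{problem*}[Bounded positivity]
Given a linear sequence $u$ and a number $N$ in binary, is $u_t\ge0$ for all $0\le t\le N$?
\end{problem*}

We use some standard polynomial-time constructions. Sums of linear sequences are given by direct sums of matrices, and the product of two by a Kronecker product. The sequence $(t-N)^2$, explicitly listed periodic sequences, and shifts by an amount given in unary also have small representations. Finally, sequences $u^0,\dots,u^{J-1}$ can be \emph{interleaved} into the sequence whose term $Jt+j$ is $u^j_t$, by means of cyclic block matrices.

The problem PosSLP asks whether an arithmetic circuit over $\{0,1,+,-,\times\}$ computes a positive integer. It lies in the counting hierarchy CH~\cite{ABKM09}. The following bounds are standard; the lower bound is the argument of~\cite{SM73,BP02}.

\begin{lem}\label{bpbounds}
Bounded positivity is coNP-hard and lies in $\mathrm{coNP}^{\mathrm{PosSLP}}\subseteq\mathrm{CH}$.
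\end{lem}
\begin{proof}
For the upper bound, clear denominators, guess $t\le N$, and build a circuit for $-u_t$ by repeated squaring. For the lower bound, take a 3-CNF formula with $n$ variables, and let $p_1,\dots,p_n$ be the first $n$ primes. A number $t$ encodes the assignment in which variable $j$ is true iff $p_j$ divides $t$. Let $u_t+1$ be the number of clauses that this assignment falsifies. This is a sum of sequences of period at most $p_n^3$. By the Chinese remainder theorem, $u_t\ge0$ for all $t\le p_1\cdots p_n$ iff the formula is unsatisfiable.
\end{proof}

In Lemma~\ref{onestep}, the index $n$ decreases as $t$ increases. To remove the dependence on $n$, we use a weak form of Chrobak's normal form~\cite{Chr86}.

\begin{lem}\label{walks}
Given vertices $x_0,x$ of a directed graph with at most $\nu$ vertices, one can compute in polynomial time a list of pairs $(p,r)$ with $0\le r<p\le\nu$ such that the following holds for all $n\ge2\nu^2$. There is a walk of length $n$ from $x_0$ to $x$ iff $n\equiv r\pmod p$ for some listed pair.
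\end{lem}
\begin{proof}
List $(p,r)$ if some vertex $y$ lies both on a closed walk of length $p$ and on a walk from $x_0$ to $x$ of length congruent to $r$ modulo $p$. For given $y$, the second condition is a reachability question in a graph with at most $2\nu p$ vertices, which record the current vertex, the length modulo $p$, and whether $y$ has been seen. So the list is computable in polynomial time, and each listed pair has a witnessing walk of length less than $2\nu^2$. Inserting copies of the closed walk gives every length $n\ge2\nu^2$ with $n\equiv r\pmod p$. Conversely, a walk of length $n\ge\nu$ contains a closed walk of some length $p\le\nu$, so $(p,n\bmod p)$ is listed.
\end{proof}

\begin{lem}\label{tobp}
Fix $k\ge0$. For profiles in which at most $k$ transducers have more than one state, subgame-perfect-equilibrium verification reduces to bounded positivity.
\end{lem}
\begin{proof}
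The set $X$ now has polynomial size. The vector $h^i_t$ is obtained by applying the $t$-th power of a matrix to the indicator vector of $T_i$; the matrix is $M$ with the states of $T_i$ made absorbing. So each $t\mapsto\ell^i_t(x,a)$ is a linear sequence that can be constructed in polynomial time.

Put $n_0=2|X|^2$ and $N=F-2-n_0$. If $N<0$, check the inequalities of Lemma~\ref{onestep} directly. Otherwise, we express them as follows for each $i$, $x$ and $a$.
\begin{enumerate}
\item The inequalities with $n\ge n_0$ are those with $0\le t\le N$. For each pair $(p,r)$ that Lemma~\ref{walks} lists for $x$, form the product of $\ell^i_t(x,a)$ with the indicator of the condition $F-2-t\equiv r\pmod p$. The inequalities hold iff all these sequences are nonnegative on $[0,N]$.
\item For each $n<n_0$ with $x\in R^i_n$, form the sequence
\[
\ell^i_{t+n_0-n}(x,a)+(t-N)^2.
\]
Losses lie in $[-1,1]$, so this sequence is nonnegative for $t\neq N$. At $t=N$ it equals $\ell^i_{F-2-n}(x,a)$.
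\end{enumerate}
Together with the zero sequence, this gives polynomially many sequences, say $J$. They are all nonnegative on $[0,N]$ iff $\pi$ is subgame-perfect. Interleave them and use the bound $J(N+1)-1$.
\end{proof}

For the converse, we embed a linear sequence into a Markov chain in the usual way~\cite{AAOW15}. Related reductions for other problems on MDPs appear in~\cite{PB24}.

\begin{lem}\label{frombp}
Bounded positivity reduces to subgame-perfect-equilibrium verification for one agent with a memoryless deterministic strategy.
\end{lem}
\begin{proof}
Let $u_t=\xi^{\mathsf T}H^t\eta$ have dimension $d$. Positive rescaling preserves signs, so we may assume that all entries are integers. Let $K$ be a power of two, of polynomial bit length, that bounds the $\ell_1$-norms of $\xi$, of $\eta$, and of each row of $H$.

Let $\MM$ have one action and the states $0,\pm1,\dots,\pm d$. The state $0$ is absorbing and has terminal payoff $0$. For $\varepsilon=\pm1$ and $1\le j\le d$, the state $\varepsilon j$ has terminal payoff $\varepsilon\eta_j$. It leads to $\varepsilon\sgn(H_{jl})\,l$ with probability $|H_{jl}|/K$ for each $l$, and to $0$ with the remaining probability. By induction, $U_t(\varepsilon j)=\varepsilon K^{-t}(H^t\eta)_j$.

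Form $\MM^\diamond$ with $C=K$, regard its states as uncontrolled, and add two states. The initial state $\st{start}$ is uncontrolled and leads to itself or to $\st{choice}$, each with probability $\frac12$. At $\st{choice}$, action $\alpha$ leads to $0$. Action $\beta$ leads to $-\sgn(\xi_j)\,j$ with probability $|\xi_j|/K$ for each $j$, and to $0$ otherwise. The input strategy plays $\alpha$.

Only the losses of $\beta$ at $\st{choice}$ can be nonzero. We have $\ell^1_0(\st{choice},\beta)=0$, and Lemma~\ref{gadget} gives
\[
\ell^1_{t+1}(\st{choice},\beta)=\frac{u_t}{(2K)^{t+2}}.
\]
Moreover, $\st{choice}\in R^1_n$ iff $n\ge1$. By Lemma~\ref{onestep}, the strategy is subgame-perfect for $F=N+4$ iff $u_t\ge0$ for all $t\le N$.
\end{proof}

The last lemmas combine into the following theorem.

\begin{thm}\label{spebounded}
For every fixed $k\ge1$, subgame-perfect-equilibrium verification with at most $k$ agents is polynomial-time equivalent to bounded positivity. In particular, it is coNP-hard and lies in $\mathrm{coNP}^{\mathrm{PosSLP}}\subseteq\mathrm{CH}$. The same holds if any number of memoryless agents is allowed in addition.
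\end{thm}

\section{Nash Equilibrium}\label{nash}

In this section, we prove the main theorem. The upper bound is given by Theorem~\ref{known}, so the task is to prove EXPTIME-hardness for a fixed game.

\subsection{A High-Level View of the Reduction}
A play of a fixed game has no room to store a tape, so we store the tape in the \emph{values} $U_t$, whose precision grows with $t$. Encoding a tape as a real number is a classical way to simulate machines by piecewise affine maps~\cite{KCG94}. Value iteration, however, can only take averages and maxima, and so it is a monotone convex map. This restriction matters: for instance, Varonka and Watanabe~\cite{VW25} show that several cases of the reachability problem for these maps are decidable. In~\cite{BKN19}, subtraction is simulated by adding a common offset to all values, following~\cite{AKM19}. The offset then accumulates information about the whole computation, and only differences of values remain meaningful.

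We instead use an offset that depends only on the \emph{current} configuration. Let $x$ be a number whose base-$B$ digits are small compared with $B$. Deleting its leading digit $d$ replaces $x$ by $x'=B(x-d)$, and
\[
-(x')^2=B^2\bigl(-x^2+2dx-d^2\bigr).
\]
Two facts can be read from this identity. First, the right-hand side is largest when $d$ is the true leading digit, so a maximum over actions can read a digit. Second, up to the factor $B^2$, it is again $-x^2$ plus an affine function of $x$. If every value carries the offset $-x^2$, then after rescaling the offset reproduces itself and does not accumulate. A related connection between squaring and iterated piecewise linear maps appears in Yarotsky's work on neural networks~\cite{Yar17}.

The machine must also write. Appending digits at the \emph{far} end of $x$ leaves the coefficient of $x^2$ unchanged, so we simulate a queue. This requires a second variable $w$, the weight of the last digit. The states of our MDP will be pairs consisting of a control state and one of ten quadratic polynomials in $x$ and $w$.

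\subsection{Queue Machines}

\begin{defi}
A \emph{queue machine} is a tuple $\QM=\langle Q,q_0,Q_+,D,y_0,\tau,\omega\rangle$ with the following components.
\begin{enumerate}
\item $Q$ is a finite set of control states, $q_0\in Q$ is initial, and $Q_+\subseteq Q$.
\item $D=\{0,\dots,m-1\}$ is the set of digits, and $y_0\in D^+$ is the initial queue.
\item $\tau:Q\times D\to Q$ is the transition function, and $\omega:Q\times D\to D^+$ is the output function.
\end{enumerate}
Its \emph{run} is the sequence $(q_t,y_t)_{t\ge0}$ defined as follows. If $y_t=d_ty$ with $d_t\in D$, then $q_{t+1}=\tau(q_t,d_t)$ and $y_{t+1}=y\,\omega(q_t,d_t)$.
\end{defi}

Outputs are nonempty, so the queue never becomes empty. By adding unused digits, we assume that $m\ge4$ is a power of two.

It is classical that queues can simulate Turing machines. We need a simulation whose timing is known in advance. A \emph{marking machine} is a deterministic one-tape Turing machine in which some tape symbols are designated as \emph{marked}. It starts at cell $1$ of a blank tape, never moves to the left of that cell, and never halts. For $r\ge0$ and $1\le j\le r+1$, put
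\[
t(r,j)=\frac{r(r+3)}2+j-1.
\]
Distinct pairs $(r,j)$ give distinct numbers.

\begin{lem}\label{queue}
From a marking machine one can construct a queue machine such that $q_t\in Q_+$ iff $t=t(r,j)$ for some cell $j$ that is marked after $r$ steps.
\end{lem}
\begin{proof}
Let $I_r$ be the configuration after $r$ steps, written as a word with one character for each of the cells $1,\dots,r+1$. The character of the scanned cell includes the machine's state. Let
\[
u_0u_1u_2\cdots=I_0\#I_1\#I_2\#\cdots,\qquad u_{-1}=\#.
\]
Then $u_{t(r,j)}$ is the $j$-th character of $I_r$.

Let $\mathrm{next}(a,b,c)$ be the character, one step later, of a cell that holds $b$ and has neighbors $a$ and $c$. Here $\#$ is read as a blank cell without the head, and the value on impossible triples is arbitrary. The digits of the queue machine are the characters and $\#$. Its control states are pairs of digits, with $q_0=(\#,u_0)$, and its initial queue is $y_0=\#=u_1$. Set $\tau((a,b),c)=(b,c)$ and
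\[
\omega((a,b),c)=\begin{cases}\mathrm{next}(a,b,c)&\text{if }b\ne\#,\\ \mathrm{next}(a,\#,\#)\,\#&\text{if }b=\#.\end{cases}
\]
Let $Q_+$ consist of the pairs $(a,b)$ in which $b$ carries a marked symbol.

Write $o_t=\omega((u_{t-1},u_t),u_{t+1})$. Concatenating the words $o_t$ over the positions of $I_r\#$ gives $I_{r+1}\#$. Hence $o_0o_1\cdots=u_2u_3\cdots$. We claim that $q_t=(u_{t-1},u_t)$ and $u_1\cdots u_t\,y_t=u_1o_0\cdots o_{t-1}$. This holds for $t=0$. If it holds for $t$, then $u_1\cdots u_t\,y_t$ is a prefix of $u_1u_2\cdots$, so the nonempty queue $y_t$ begins with $u_{t+1}$. The machine therefore appends $o_t$ and enters $(u_t,u_{t+1})$, which proves the claim and the lemma.
\end{proof}

\begin{lem}\label{universal}
For every language $L\subseteq\{0,1\}^*$ in EXPTIME, there are a queue machine and a polynomial-time computable function $\sigma\mapsto t_\sigma$, with output in binary, such that $\sigma\in L$ iff $q_{t_\sigma}\in Q_+$.
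\end{lem}
\begin{proof}
Let $j_\sigma$ be the number with binary expansion $1\sigma$. Consider a marking machine that goes through all words $\sigma$ in increasing order of $j_\sigma$. It decides on separate tracks whether $\sigma\in L$, and if so it marks cell $j_\sigma$ permanently. Fewer than $2^{|\sigma|+1}$ words precede $\sigma$, and each takes time exponential in a polynomial of $|\sigma|$. So there is an integer constant $c\ge1$ such that the machine has dealt with $\sigma$ after $r_\sigma=2^{(|\sigma|+2)^c}$ steps. Since $j_\sigma\le r_\sigma$, we can apply Lemma~\ref{queue} with $t_\sigma=t(r_\sigma,j_\sigma)$.
\end{proof}

\subsection{An Invariant Polytope of Polynomials}
Fix a queue machine $\QM$, and define three powers of two:
\[
\rho=4m^2,\qquad B=16m^2,\qquad C=8m^3.
\]
A word $y=c_1\cdots c_l\in D^+$ is encoded by the dyadic numbers
\[
\mathsf{x}(y)=\sum_{j=1}^lc_jB^{1-j},\qquad \mathsf{w}(y)=B^{1-l}.
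\]
Since $(m-1)/(B-1)\le\frac14$, we have
\begin{equation}\label{range}
0\le c_1\le\mathsf{x}(y)\le c_1+\tfrac14<m,\qquad 0<\mathsf{w}(y)\le1.
\end{equation}
Write $x_t=\mathsf{x}(y_t)$ and $w_t=\mathsf{w}(y_t)$. For each $e=(q,d)\in Q\times D$, define the affine map
\[
\varphi_e(x,w)=\bigl(B(x-d)+\mathsf{x}(\omega(e))\,w,\ \ \mathsf{w}(\omega(e))\,w\bigr).
\]
Deleting the first digit of $y_t$ turns $x_t$ into $B(x_t-d_t)$, and the first appended digit then has weight $w_t$. Therefore
\begin{equation}\label{step}
(x_{t+1},w_{t+1})=\varphi_{(q_t,d_t)}(x_t,w_t).
\end{equation}

For a polynomial $g$ in $x$ and $w$, let $\|g\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. Let $E=\{1,x,w,xw,w^2\}$, which contains every monomial of degree at most two except $x^2$. Define
\[
\PP=\{-x^2+g : g\in\operatorname{span}E,\ \|g\|\le\rho\},\qquad \VV=\{-x^2\pm\rho\mu:\mu\in E\}.
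\]
The set $\PP$ is a polytope, and $\VV$ is the set of its ten vertices.

\begin{lem}\label{invariant}
For all $f\in\VV$ and $e\in Q\times D$, there is a distribution $\kappa_{e,f}$ on $\VV$ with dyadic probabilities such that, as polynomials,
\[
f\circ\varphi_e=B^2\sum_{\hat f\in\VV}\kappa_{e,f}(\hat f)\,\hat f.
\]
\end{lem}
\begin{proof}
Write $f=-x^2+g$ and $\varphi_e=(x',w')$. By~\eqref{range}, $\|x'\|\le Bm+m\le B(m+1)$ and $\|w'\|\le1$. The coefficient of $x$ in $x'/B$ is $1$. Hence
\[
-B^{-2}(x')^2=-x^2+g_1,\qquad g_1\in\operatorname{span}E,\qquad\|g_1\|\le(m+1)^2.
\]
The polynomial $w'$ does not involve $x$. So each of $1,x',w',x'w',(w')^2$ lies in $\operatorname{span}E$ and has norm at most $B(m+1)$. It follows that $B^{-2}f\circ\varphi_e=-x^2+g_2$, where $g_2=g_1+B^{-2}g\circ\varphi_e\in\operatorname{span}E$ and
\[
\|g_2\|\le(m+1)^2+\frac{\rho(m+1)}{B}=(m+1)^2+\frac{m+1}4\le\rho.
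\]
Write $g_2=\sum_{\mu\in E}c_\mu\mu$; the coefficients $c_\mu$ are dyadic. For each $c_\mu\ne0$, give weight $|c_\mu|/\rho$ to the vertex $-x^2+\sgn(c_\mu)\rho\mu$. Add half of the remaining weight $1-\|g_2\|/\rho$ to each of $-x^2+\rho$ and $-x^2-\rho$. This distribution has mean $-x^2+g_2$.
\end{proof}

The next lemma shows that guessing a wrong digit is never better than guessing the right one.

\begin{lem}\label{penalty}
Let $f\in\VV$ and $t\ge0$.
\begin{enumerate}
\item $|f(x_t,w_t)|\le C$.
\item If $e=(q,d)$ with $d\ne d_t$, then $f(\varphi_e(x_t,w_t))\le-C$.
\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{range}, $|f(x_t,w_t)|\le m^2+\rho m\le C$. For the second claim, let $(x',w')=\varphi_e(x_t,w_t)$. By~\eqref{range}, $|x_t-d|\ge\frac34$, so $|x'|\ge\frac34B-m\ge2\rho$. Also $0<w'\le1$. Thus every monomial of $E$ has absolute value at most $|x'|$ at this point, and
\[
f(x',w')\le-|x'|\,(|x'|-\rho)\le-2\rho^2\le-C.\qedhere
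\]
\end{proof}

\subsection{Game Construction}
We first construct an MDP with terminal payoffs $\MM_\QM$.
\begin{enumerate}
\item The states are $\st{base}$, $\st{sink}$, and the pairs $\langle q,f\rangle\in Q\times\VV$.
\item The actions are $\alpha$ and the pairs $e=(\hat q,d)\in Q\times D$. Intuitively, $e$ is a guess of the \emph{previous} step of the queue machine.
\item The states $\st{base}$ and $\st{sink}$ are absorbing under every action. From $\langle q,f\rangle$, an action $e=(\hat q,d)$ with $\tau(e)=q$ leads to $\langle\hat q,\hat f\rangle$ with probability $\kappa_{e,f}(\hat f)$. Every other action leads to $\st{sink}$.
\item The terminal payoffs are $U_0(\st{base})=0$ and $U_0(\langle q_0,f\rangle)=f(x_0,w_0)$. All other states have terminal payoff $-C$.
\end{enumerate}
All these numbers are dyadic, and $|U_0|\le C$ by Lemma~\ref{penalty}. So $\MM_\QM^\diamond$ is defined.

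Let $f_+=-x^2+\rho\in\VV$. The one-agent game $\GG_\QM[F]$ consists of $\MM_\QM^\diamond$, a new initial state $\st{start}$, and the horizon $F$. At $\st{start}$, an action $(q,d)$ with $q\in Q_+$ leads to $\langle q,f_+\rangle$, and every other action leads to $\st{base}$. The game has $10|Q|+5$ states, and only its horizon depends on $F$.

The input strategy $\pi_\alpha$ plays $\alpha$ everywhere. It is memoryless and deterministic. As in~\cite{RV26}, the agent thus takes a reference payoff and may deviate into a simulation.

\subsection{Validity of the Reduction}

\begin{lem}\label{simulation}
In $\MM_\QM$, for all $t\ge0$ and $f\in\VV$,
\[
B^{2t}\,U_t(\langle q_t,f\rangle)=f(x_t,w_t),\qquad B^{2t}\,U_t(\langle q,f\rangle)\le-C\quad\text{for }q\ne q_t.
\]
\end{lem}
\begin{proof}
The case $t=0$ is the definition of $U_0$. Assume the claim for $t$, and fix a state $\langle q,f\rangle$. For an action $a$, put
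\[
Y(a)=B^{2(t+1)}\sum_zp(\langle q,f\rangle,a,z)\,U_t(z),
\]
so that $B^{2(t+1)}U_{t+1}(\langle q,f\rangle)=\max_aY(a)$. There are three cases.
\begin{enumerate}
\item The action leads to $\st{sink}$. Since $U_t(\st{sink})=-C$, we have $Y(a)\le-C$.
\item The action is $e=(\hat q,d)$ with $\tau(e)=q$ and $\hat q\ne q_t$. The induction hypothesis gives $Y(e)\le-B^2C\le-C$.
\item The action is $e=(q_t,d)$ with $\tau(e)=q$. The induction hypothesis and Lemma~\ref{invariant} give
\[
Y(e)=B^2\sum_{\hat f\in\VV}\kappa_{e,f}(\hat f)\,\hat f(x_t,w_t)=f(\varphi_e(x_t,w_t)).
\]
If $d\ne d_t$, this is at most $-C$ by Lemma~\ref{penalty}(2). If $d=d_t$, then $q=q_{t+1}$, and $Y(e)=f(x_{t+1},w_{t+1})$ by~\eqref{step}.
\end{enumerate}
If $q\ne q_{t+1}$, every action therefore has $Y(a)\le-C$. If $q=q_{t+1}$, the action $(q_t,d_t)$ gives $f(x_{t+1},w_{t+1})$, which is at least $-C$ by Lemma~\ref{penalty}(1), while every other action gives at most $-C$.
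\end{proof}

By~\eqref{range}, $f_+(x_t,w_t)=4m^2-x_t^2>0$. Lemma~\ref{simulation} thus gives
\begin{equation}\label{sign}
U_t(\langle q,f_+\rangle)>0\ \text{ if }q=q_t,\qquad U_t(\langle q,f_+\rangle)<0\ \text{ if }q\ne q_t.
\end{equation}

\begin{lem}\label{valid}
The strategy $\pi_\alpha$ fails to be a Nash equilibrium in $\GG_\QM[F]$ iff $F\ge3$ and $q_{F-3}\in Q_+$.
\end{lem}
\begin{proof}
If $F\le2$, no play reaches $\st{goal}$. Otherwise, put $t=F-3$, so that $t+1$ moves remain after the first one. The strategy $\pi_\alpha$ moves to $\st{base}$, from which all strategies have the same payoff, and $U_t(\st{base})=0$. By Lemma~\ref{gadget}, moving to $\langle q,f_+\rangle$ and continuing optimally changes this payoff by exactly
\[
\frac{U_t(\langle q,f_+\rangle)}{2^{t+2}\,C}.
\]
So a profitable deviation exists iff this number is positive for some $q\in Q_+$. By~\eqref{sign}, that happens iff $q_t\in Q_+$.
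\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
There are a one-agent game $\GG[F]$, in which every component other than the horizon is fixed, and a fixed memoryless deterministic strategy $\pi$, such that the set
\[
\{F\text{ in binary} : \pi\text{ is a Nash equilibrium in }\GG[F]\}
\]
is EXPTIME-complete. In particular, Nash-equilibrium verification is EXPTIME-complete for every fixed number of agents.
\end{thm}
\begin{proof}
Membership is Theorem~\ref{known}. Let $L$ be an EXPTIME-complete language, and apply Lemma~\ref{universal} to its complement to obtain $\QM$ and $\sigma\mapsto t_\sigma$. By Lemma~\ref{valid}, $\sigma\in L$ iff $\pi_\alpha$ is a Nash equilibrium in $\GG_\QM[t_\sigma+3]$. For the last claim, add agents that are never active.
\end{proof}

\begin{rem}
The gain from deviating in our game is exponentially small in $F$. Very small gains are unavoidable unless $\mathrm{PSPACE}=\mathrm{EXPTIME}$. Indeed, rounding errors in backwards induction only add up. With boundedly many agents, one can therefore approximate all payoffs and best responses to within $\varepsilon$ in space polynomial in the input size and $\log(1/\varepsilon)$.
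\end{rem}

\subsection{Consequences}
In the setting of~\cite{BKN19}, an MDP has rational rewards $r(z,a)$ and a rational discount factor $\lambda\in(0,1]$. The \emph{threshold problem} asks, for a horizon $N$ in binary, whether some strategy makes the expectation of $\sum_{t<N}\lambda^tr(z_t,a_t)$ at least a given number.

\begin{cor}\label{threshold}
The threshold problem for finite-horizon MDPs is EXPTIME-complete. For every rational $\lambda\in(0,1]$, hardness holds for a fixed MDP and the threshold $0$, whether the comparison is strict or not.
\end{cor}
\begin{proof}
Value iteration gives the upper bound. Take $\QM$ from Lemma~\ref{universal} for an EXPTIME-complete language. Add to $\MM_\QM$ an initial state $\st{start}$ with $U_0(\st{start})=0$. From it, an action $(q,d)$ with $q\in Q_+$ leads to $\langle q,f_+\rangle$, and every other action leads to $\st{sink}$. Define
\[
r(z,a)=\lambda\sum_{z'}p(z,a,z')\,U_0(z')-U_0(z).
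\]
Under any strategy, the expected discounted reward telescopes to $\lambda^N\,\mathbb{E}[U_0(z_N)]$. The optimum is therefore $\lambda^NU_N(\st{start})$. By~\eqref{sign}, it is positive if $q_{N-1}\in Q_+$ and negative otherwise. Take $N=t_\sigma+1$.
\end{proof}

\begin{cor}\label{allhorizons}
It is undecidable whether a given memoryless deterministic strategy in a given one-agent game is a Nash equilibrium for every horizon.
\end{cor}
\begin{proof}
Given a Turing machine, construct a marking machine that simulates it on the empty input and marks a cell iff the simulation halts. By Lemmas~\ref{queue} and~\ref{valid}, $\pi_\alpha$ is a Nash equilibrium for every horizon iff the given machine does not halt.
\end{proof}

\section{Infinite Horizons}\label{infhor}

We now drop the horizon. Plays are infinite, histories may have any finite length, and the payoff of Agent $i$ is the probability of ever visiting $G_i$.

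\begin{lem}\label{infspe}
With an infinite horizon, subgame-perfect-equilibrium verification is in PSPACE.
\end{lem}
\begin{proof}
Let $h^i=\lim_th^i_t$, $\ell^i=\lim_t\ell^i_t$, and $R^i=\bigcup_nR^i_n$. We claim that $\pi$ is subgame-perfect iff $\ell^i(x,a)\ge0$ for all $i$, all $a\in A_i$, and all $x\in R^i$. Necessity follows as in Lemma~\ref{onestep}. For sufficiency, we show by induction that $\val^i_t\le h^i$ on $R^i\cup T_i$. This is clear for $t=0$ and on $T_i$. For $x\in R^i$, all successors lie in $R^i\cup T_i$, so
\[
\val^i_{t+1}(x)\le\max_a\sum_yM^{i,a}(x,y)h^i(y)\le\sum_yM(x,y)h^i(y)=h^i(x).
\]
The payoff of any deviation is the limit of its $t$-move payoffs, and hence is at most $h^i(x)$. This proves the claim.

The algorithm goes through all triples $(i,a,x)$. Reachability in the exponentially large graphs on $X$ is decidable in polynomial space. So we can test whether $x\in R^i$, and whether the chain $M$ can reach $T_i$ from a given state. The vector $h^i$ is the unique solution of the linear system that sets $h^i=1$ on $T_i$, sets $h^i=0$ where $T_i$ is unreachable, and requires $h^i(y)=\sum_{y'}M(y,y')h^i(y')$ elsewhere~\cite[Chapter~10]{BK08}. Its coefficients have polynomially many bits and are computable in polynomial space.

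By Cramer's rule, the sign of $\ell^i(x,a)$ is determined by integer arithmetic on determinants. For an explicitly given system, this can be done in uniform NC~\cite{Csa76,Coo85}, and hence in polylogarithmic space. As in~\cite{RV26}, we run that algorithm on the exponentially large system and recompute each input bit when it is needed. This takes polynomial space.
\end{proof}

\begin{thm}\label{infinite}
With an infinite horizon, subgame-perfect-equilibrium verification is PSPACE-complete and Nash-equilibrium verification is EXPTIME-complete. Both lower bounds hold for turn-based games and deterministic transducers with at most two states.
\end{thm}
\begin{proof}
The first claim follows from Lemma~\ref{infspe} and the reduction of Section~\ref{spelower}, which remains correct without a horizon. For Nash equilibria, construct $X$ explicitly and compute each agent's payoff and best response by linear programming~\cite[Chapter~10]{BK08}. This takes exponential time.

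For hardness, take the game $\GG[F]$ of Theorem~\ref{main} with $F\ge2$, and let $F-1$ have $l$ binary digits. Add $l$ \emph{clock agents}, each with the whole state set as its goal. The $j$-th clock agent stores one bit, initially the $j$-th least significant bit of $F-1$. Redirect every transition into a state $v$ to a new state $\langle v,1\rangle$. At $\langle v,j\rangle$, only the $j$-th clock agent is active; it announces its bit and flips it. If it announces $1$, the game proceeds to $v$. If it announces $0$, the game proceeds to $\langle v,j+1\rangle$, or to a new absorbing state when $j=l$.

These moves decrement a binary counter, so exactly the first $F-1$ original moves are completed. The original agent therefore has the same payoff and the same best-response payoff as in $\GG[F]$, while the clock agents always have payoff $1$. The new profile is a Nash equilibrium iff the old one is.
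\end{proof}

\section{Concluding Remarks and Future Work}

Theorems~\ref{spehard}, \ref{spebounded} and~\ref{main} show that the two verification problems are hard for different reasons. For subgame-perfect equilibria, PSPACE-hardness requires an unbounded number of agents with memory, unless $\mathrm{PSPACE}=\mathrm{CH}$. For Nash equilibria, the binary horizon alone causes EXPTIME-hardness. With one agent, checking that a strategy is optimal after \emph{every} history only involves the linear evolution of that strategy's own payoffs. Checking that it is optimal at the \emph{initial} state requires the optimal values at states that the strategy never visits, and Lemma~\ref{simulation} shows that these values can carry out any computation.

One entry of Table~\ref{summary} is not a completeness result for a standard class. For boundedly many agents, we have not determined whether subgame-perfect-equilibrium verification is in coNP. By Theorem~\ref{spebounded}, this is exactly the question of whether bounded positivity is in coNP. After rescaling a linear sequence so that its terms lie in $[-1,1]$, adding $(t-N)^2$ isolates its $N$-th term. A positive answer would therefore place the problem of finding the sign of an entry of $H^N$, for $N$ in binary, in $\mathrm{NP}\cap\mathrm{coNP}$. To our knowledge, that problem is not known to lie in the polynomial hierarchy; see~\cite{GOW15} for low dimensions.

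We have also made no attempt to minimize the fixed game of Theorem~\ref{main}. It would be interesting to know how few states suffice for EXPTIME-hardness.

\end{document}
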